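\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{warning}[thm]{Warning}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Steenrod operators and Brian\c{c}on--Skoda]{Steenrod operators, the quantum connection and the Brian\c{c}on--Skoda theorem}
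\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use Steenrod's construction to bound nilpotence in quantum cohomology by the dimension. For any closed monotone symplectic $2n$-manifold, the Jordan blocks of quantum multiplication by $c_1$, and those of the formal monodromy of the quantum connection, have size at most $n+1$. This answers two questions of Pomerleano and Seidel. With the $K$-theoretic version of the construction we lower both bounds to the optimal value $n$ for Fano varieties. We also show that in the big quantum cohomology of any smooth projective $n$-fold, a product of $n+1$ even nilpotent elements is zero.
\end{abstract}

\maketitle
\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

\subsection{}Our subject is the nilpotent elements of quantum cohomology.
\begin{equation*}
\begin{tikzcd}[column sep=small]
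& \substack{\text{Steenrod's construction}\\ \text{bounded pole at }0} \arrow{rd} &\\
\text{Nilpotent classes} \arrow{ru}\arrow{rd}&& \text{Dimension bounds}\\
& \substack{p\text{-curvature}\\ \text{fast decay at }\infty}\arrow{ru}
\end{tikzcd}
\end{equation*}

Let $W$ be a germ of a function of $n$ variables with an isolated critical point and critical value $0$. The theorem of Brian\c{c}on--Skoda \cite{BS} says that $W^n=0$ in the Jacobian ring, and the monodromy theorem says that the Jordan blocks of the monodromy of $W$ have size at most $n$. Statements of both kinds can be proved by reduction modulo $p$, see \cite{HH}, \cite{Katz}. Mirror symmetry suggests analogues in quantum cohomology, with the first Chern class in the role of $W$. However, a quantum cohomology ring does not come as a quotient of a regular ring of dimension $n$, and for large $p$ its own $p^{th}$-power map kills every nilpotent element.

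\subsection{}We take our remedy from Lonergan's work on Coulomb branches \cite{Lon}. There, $p$ copies of a class are placed at the $p^{th}$ roots of unity on a curve, so that permuting them cyclically is the same as rotating the curve. Steenrod's construction then gives a ring homomorphism from a commutative algebra to the center of its quantization, deforming the $p^{th}$-power map. In Gromov--Witten theory the same configuration of points defines the quantum Steenrod operators of Fukaya, Wilkins and Seidel--Wilkins \cite{Fuk}, \cite{Wil}, \cite{SW}, which we recall in Section \ref{sec2}.

The deformed power map does not kill nilpotent elements. Its value on any non-zero class is a non-zero Laurent polynomial whose pole at $0$ has order at most $np$. On the other hand, we will see that its value on the $k^{th}$ power of the nilpotent part of $c_1$ vanishes at $\infty$ to order $kp$, up to an error independent of $p$. So that power is zero as soon as $k>n$. Playing a bounded error against $p^{th}$ powers is the strategy of tight closure \cite{HH}.

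\subsection{}In Section \ref{sec3} we carry this out. Let $M$ be a closed connected symplectic manifold of dimension $2n>0$ which is monotone, that is $[\omega]=c_1(M)$. Write $\star$ for the small quantum product with Novikov variable equal to $1$. Let $\nu$ be the nilpotent part of $c_1(M)$ in the finite-dimensional commutative algebra $(H^{ev}(M,\bQ),\star)$. Powers of $\nu$ are always quantum powers.

\begin{thm}\label{bs}For every $k\geq0$ we have
$$
\bigl(\nu^k\star H^*(M,\bQ)\bigr)\cap H^{<2k}(M,\bQ)=0.
$$
In particular $\nu^{n+1}=0$. Thus every Jordan block of $c_1(M)\star$ has size at most $n+1$, and at most one has size $n+1$.
\end{thm}

Pomerleano and Seidel point out in \cite[Remark 1.6(iii)]{PS2} that the Brian\c{c}on--Skoda theorem lacks a parallel in quantum cohomology, and that no bound on these Jordan blocks in terms of the dimension seems to be available.

\subsection{}The quantum connection of $M$ is $D=\partial_t+t^{-1}c_1(M)\star_t$, where $t$ is the Novikov variable. Chen \cite[Theorem 1.3]{Chen} proved the exponential type conjecture of \cite{KKP} for it. In the form given in \cite[Theorem 1.1]{PS2}, this says that over $\bC((t^{-1}))$ we have
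\begin{equation}\label{normal}
D\cong\bigoplus_\lambda\,(\partial_t+\lambda+t^{-1}A_\lambda),
\end{equation}
where $\lambda$ runs over the eigenvalues of $c_1(M)\star$ and the $A_\lambda$ are constant matrices with rational eigenvalues. We supply the remaining part of the monodromy theorem:

\begin{thm}\label{mono}The Jordan blocks of $\bigoplus_\lambda A_\lambda$ have size at most $n$, with at most one exception. An exceptional block has size $n+1$ and an integer eigenvalue.
\end{thm}

The closest earlier result is \cite[Theorem 1.2.4]{PS1}. It gives the bound $n+1$ for integer eigenvalues and $n$ for the others, provided that $M$ contains a smooth anticanonical divisor with Weinstein complement. Whether that assumption can be dropped is stated as an open problem after \cite[Proposition 1.3]{PS2}. Without it, what was known is that the nilpotent part of $A_\lambda$ is a degeneration of that of $c_1(M)\star$ on the generalized $\lambda$-eigenspace \cite[Theorem 1.4]{PS2}.

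\subsection{}In Section \ref{sec4} we follow \cite{Lon} once more, and trade Steenrod operations for Adams operations at a root of unity. For stable maps, the geometry that we need is contained in theorems of Givental--Tonita and Givental \cite{GT}, \cite{GivX}. The first application removes the exception for algebraic varieties, so that we get the same exponent as in singularity theory.

\begin{thm}\label{fano}If $M$ is a smooth complex Fano variety of dimension $n$, then $\nu^n=0$, and all Jordan blocks of all the $A_\lambda$ have size at most $n$.
\end{thm}

Both bounds are attained, see Subsection \ref{closing}. The second improves on \cite{PS1} even when there is a smooth anticanonical divisor. The other application needs no positivity at all.

\begin{thm}\label{big}Let $X$ be a smooth connected complex projective variety of dimension $n$. In the even big quantum cohomology ring of $X$, taken over the fraction field of the ring of formal power series in all Novikov and even bulk parameters, any product of $n+1$ nilpotent elements is zero.
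\end{thm}

In particular, the Jordan blocks of multiplication by the Euler field generically have size at most $n+1$. Abelian varieties show that Theorem \ref{big} is sharp.

\begin{question}Can the exceptional block occur for a monotone manifold which is not algebraic? Does the bound for the Euler field persist at special values of the bulk parameters?\end{question}

\begin{warning}We quote without proof the properties of quantum Steenrod operators in Fact \ref{steenrod}, one of which comes from the recent preprint \cite{PS2}, and the description of quantum $K$-theory in Fact \ref{adelic}. Theorem \ref{bs} uses only the first of these, and Theorem \ref{big} only the second.\end{warning}

\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Steenrod's construction}\label{sec2}

\subsection{Overview}In this section and the next, $M$ is as in Theorem \ref{bs}. We put $H=H^*(M,\bQ)$, $r=\dim H$ and $c=c_1(M)$. The product $\star_t$ on $H^*(M,\bZ)[t]$ counts spheres of Chern number $d$ with weight $t^d$. It is graded, with $t$ in degree $2$, and $\star=\star_1$. Let $c=s+\nu$ be the Jordan decomposition, so that $s$ and $\nu$ are polynomials in $c$ over $\bQ$.

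We will work modulo a \emph{large} prime $p$. This always means at least that $p$ is odd, that $H^*(M,\bZ)$ has no $p$-torsion, that the two polynomials just mentioned have $p$-integral coefficients, and that the minimal polynomial of $s$ is separable modulo $p$. We exclude finitely many more primes whenever necessary. Put $H_p=H^*(M,\bF_p)$. The aim of this section is to define a map
$$
F:H_p\to\End(H_p)[t^{\pm1}]
$$
and to bound the degrees of its values. Here the degree of a matrix of Laurent polynomials is the largest exponent of $t$ occurring in it, and $\deg0=-\infty$.

\subsection{The lattice at infinity}For a class $x=\sum_jx_j$, with $x_j$ of degree $j$, set
$$
x^\circ=\sum_jt^{-\lfloor j/2\rfloor}x_j.
$$
If $a$ is even, then $(a\star x)^\circ=a^\circ\star_tx^\circ$. Let $k$ be a field of characteristic zero or of large characteristic. Let $L$ be the $k[[t^{-1}]]$-span of the $x^\circ$ in $H^*(M,k)((t^{-1}))$. For $x$ of degree $j$ we have $D(x^\circ)=(c\star x)^\circ-\lfloor j/2\rfloor t^{-1}x^\circ$. Therefore
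\begin{equation}\label{lattice}
DL\subset L,\qquad t^{-n}H^*(M,k)[[t^{-1}]]\subset L\subset H^*(M,k)[[t^{-1}]].
\end{equation}

\subsection{Quantum Steenrod operators}Let $\hbar$ be the degree $2$ generator of $H^*(B\mu_p,\bF_p)$. The operator $Q\Sigma_b$ counts maps $\bP^1\to M$ equivariantly for rotation by $\mu_p$. The input is at $0$, the output is at $\infty$, and Steenrod's equivariant class $b^{\boxtimes p}$ is inserted at the $p^{th}$ roots of unity.

\begin{fact}\label{steenrod}Let $p$ be large. To $b\in H_p[t]$ of degree $j$ there is attached an $\bF_p[t,\hbar]$-linear endomorphism $Q\Sigma_b$ of $H_p[t,\hbar]$, of degree $pj$, with the following properties.
\begin{enumerate}
\item $Q\Sigma_b$ is additive in $b$, $Q\Sigma_{tb}=t^pQ\Sigma_b$ and $Q\Sigma_1=\mathrm{id}$. If $a$ is even, then $Q\Sigma_aQ\Sigma_b=Q\Sigma_{a\star_tb}$.
\item For $b\in H^j(M,\bF_p)$, the reduction of $Q\Sigma_b$ modulo $t$ is the cup product with the total Steenrod power of $b$. This class equals $\kappa\hbar^{(p-1)j/2}b$, for some $\kappa\in\bF_p^\times$, plus an element of $H^{>j}(M,\bF_p)[\hbar]$.
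\item $Q\Sigma_c=t^p(\hbar\partial_t+t^{-1}c\,\star_t)^p$.
\end{enumerate}
\end{fact}

Parts (1) and (2) are from \cite{SW}, and are collected in \cite[Properties 2.1]{PS2} and the paragraph following it. The odd generator of $H^*(B\mu_p,\bF_p)$ does not appear, by \cite[Lemma 2.2]{PS2}. Part (3) is \cite[Proposition 1.7]{PS2}. It is a case of a conjecture of Etingof and Lee, see \cite{Lee}. It says that $c$ is sent to a central element of the ring of differential operators, as in \cite{Lon}.

\subsection{The map $F$}For $x=\sum_jx_j\in H_p$, define
$$
F(x)=\sum_jt^{-p\lfloor j/2\rfloor}\,Q\Sigma_{x_j}\big|_{\hbar=1}.
$$
In other words $F(x)$ is $Q\Sigma_{x^\circ}$ at $\hbar=1$.

\begin{prop}\label{F}\begin{enumerate}
\item $F$ is linear, $F(1)=\mathrm{id}$ and $F(c)=D^p$. If $a$ is even, then $F(a\star x)=F(a)F(x)$.
\item $\deg F(x)\leq p/2+n$ for all $x$.
\item Let $x\neq0$ be even or odd, and let $x_m$ be its non-zero component of highest degree. Then $t^{p\lfloor m/2\rfloor}F(x)$ is a polynomial in $t$. Its constant term is the cup product with $\kappa x_m+(\text{higher degrees})$, where $\kappa\neq0$. In particular
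$$
\deg F(x)\geq-p\lfloor m/2\rfloor.
$$
\end{enumerate}\end{prop}

\begin{proof}Part (1) follows from Fact \ref{steenrod}(1),(3). The operator $Q\Sigma_{x_j}$ has degree $pj$ and involves no negative powers of $\hbar$. So $t^d$ can occur in it only if $2d\leq pj+2n$, which gives (2). In (3), the components other than $x_m$ have degree at most $m-2$. They contribute multiples of $t^p$ to $t^{p\lfloor m/2\rfloor}F(x)$, and Fact \ref{steenrod}(2) applies to $x_m$.\end{proof}

\section{Quantum connection}\label{sec3}

\subsection{Prelude: saturating a lattice}All our errors are bounded independently of $p$ because of the following lemma. It is a variant of the saturation argument of G\'erard--Levelt \cite{GL}.

\begin{lem}\label{sat}Let $\cO$ be a discrete valuation ring with uniformizer $\varpi$. Let $V$ be a non-zero vector space of dimension at most $r$ over $\Frac\cO$, let $L_0\subset V$ be a lattice, and let $\theta:V\to V$ be additive. Put $L_j=\sum_{i\leq j}\theta^iL_0$. Suppose that each $L_j$ is an $\cO$-submodule, that $L'=\bigcup_jL_j$ is a lattice, and that $\theta(\varpi L')\subset\varpi L'$. Then $L'=L_{r-1}$.
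\end{lem}

\begin{proof}The map $\theta$ acts on $L'/\varpi L'$, which has dimension at most $r$. The images $V_j$ of the $L_j$ are subspaces which exhaust it, and $V_{j+1}=V_j+\theta V_j$. Hence $V_0\neq0$, and the $V_j$ increase strictly until they fill the space. So $V_{r-1}=L'/\varpi L'$, and Nakayama's lemma finishes the proof.\end{proof}

\subsection{Decay}In characteristic $p$, any operator $E$ with $[E,t]=1$ satisfies
\begin{equation}\label{AS}
t^pE^p=\prod_{i=0}^{p-1}(tE-i)=(tE)^p-tE.
\end{equation}
Katz \cite{Katz} showed that nilpotent $p$-curvature forces a regular singularity, and Chen \cite{Chen} applied this to $D$. We need a quantitative version.

\begin{prop}\label{decay}For large $p$ and all $k\geq1$ we have $\deg F(\nu^k)\leq-kp+r+n-1$.\end{prop}

\begin{proof}Extend scalars to $\overline{\bF}_p$. By Proposition \ref{F}(1), $F(s)$ and $F(\nu)$ are polynomials in $D^p$ with constant coefficients. So they commute with $D$ and preserve $L$. Moreover $F(\nu)$ is nilpotent, and $F(s)$ is killed by a separable polynomial over $\bF_p$. Thus $L$ is a direct sum of $D$-stable submodules $L^\lambda$, $\lambda\in\overline{\bF}_p$, on which $F(s)$ acts by $\lambda^p$.

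Fix $\lambda$ with $L^\lambda\neq0$, and put $\theta=t(D-\lambda)$. On $V=L^\lambda[t]$ we have $F(\nu)=D^p-\lambda^p=(D-\lambda)^p$, so that by \eqref{AS}
$$
\theta^p-\theta=t^pF(\nu).
$$
The right hand side is nilpotent. Hence $\theta$ satisfies a monic polynomial over $\bF_p$, and the chain $L_j=\sum_{i\leq j}\theta^iL^\lambda$ is eventually constant.

The derivation $t\partial_t$ preserves $\overline{\bF}_p[[t^{-1}]]$ and its maximal ideal. The Leibniz rule therefore shows that $L_j$ is a submodule of $t^jL^\lambda$, and that $\theta$ preserves $t^{-1}L'$, where $L'=\bigcup_jL_j$. By Lemma \ref{sat},
$$
t^{kp}F(\nu^k)L^\lambda=(\theta^p-\theta)^kL^\lambda\subset L'\subset t^{r-1}L^\lambda.
$$
Now sum over $\lambda$ and use \eqref{lattice}.\end{proof}

\subsection{Proof of Theorem \ref{bs}}Suppose that $y=\nu^k\star x$ is a non-zero element of $H^{<2k}(M,\bQ)$. Then $k\geq1$. Since $\nu$ is even, we may assume that $x$ is either even or odd. For large $p$, the class $x$ is $p$-integral and $y$ is non-zero modulo $p$. We have $F(y)=F(\nu^k)F(x)$, so Propositions \ref{F} and \ref{decay} give
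$$
-(k-1)p\ \leq\ \deg F(y)\ \leq\ (-kp+r+n-1)+(p/2+n).
$$
This is false once $p\geq2r+4n$, which proves the first assertion. Taking $k=n+1$ gives $\nu^{n+1}=0$. Taking $k=n$ shows that $\nu^n\star$ has rank at most $\dim H^{2n}(M,\bQ)=1$, and this rank is the number of blocks of size $n+1$.\qed

\subsection{The extremal case}\label{extremal}There is a unique series $S\in\End(H)[[t]]$ with constant term $\mathrm{id}$ such that
$$
S\circ tD=(t\partial_t+c\,\cup)\circ S.
$$
Let $\epsilon:H\to H^0(M,\bQ)=\bQ$ be the projection, and let $\pt$ be the class of a point. The \emph{quantum period} of $M$ is the series $G(t)=\epsilon(S\cdot1)$. We show that a block of size $n+1$ forces it to be elementary.

\begin{prop}\label{ext}Suppose that $\nu^n\neq0$, and put $B=S^{-1}\circ(\pt\,\cup)\circ S$.
\begin{enumerate}
\item $B$ is a polynomial in $t$. For large $p$, the operator $t^{np}F(\nu^n)$ is a non-zero scalar multiple of the reduction of $B$.
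\item There are $\lambda\in\bQ$ and a non-zero $v\in H[t]$ such that $Dv=\lambda v$ and $B(H)\subset\bQ[t]v$. Moreover $e^{-\lambda t}G(t)$ is a polynomial.
\end{enumerate}\end{prop}

\begin{proof}By Theorem \ref{bs}, $\nu^n$ has a non-zero component in degree $2n$. Let $p$ be large. By Propositions \ref{F}(3) and \ref{decay}, a non-zero scalar multiple $B^{(p)}$ of $t^{np}F(\nu^n)$ is a polynomial of degree less than $r+n$ with constant term $\pt\,\cup$. It commutes with $tD$. The series $B$ also commutes with $tD$, and has the same constant term.

Write $c\,\star_t=\sum_iC_it^i$. A series $\sum_dY_dt^d$ which commutes with $tD$ satisfies
$$
dY_d+[C_0,Y_d]=-\sum_{i\geq1}[C_i,Y_{d-i}].
$$
Since $C_0$ is nilpotent, for $0<d<p$ this equation has a unique solution $Y_d$, over $\bZ_{(p)}$ as well as over $\bF_p$. So the coefficients $B_d$ with $d<p$ are $p$-integral and reduce to those of $B^{(p)}$. For fixed $d\geq r+n$, it follows that $B_d$ vanishes modulo all large primes, so $B_d=0$. This proves (1).

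We have $B(y)=\epsilon(Sy)\,S^{-1}\pt$, so $B$ has rank one. Being a polynomial matrix, it can be written as $B(y)=w(y)v$, where $w:H\to\bQ[t]$ is linear and $v\in H[t]$ has coprime coordinates. We may arrange that $v(0)=\pt$. Since $tD$ commutes with $B$, we have $tDv\in\bQ(t)v\cap H[t]=\bQ[t]v$. Write $tDv=hv$. Then $h(0)=0$, because $c\cup\pt=0$.

Choose $e\in\bZ$ such that $t^{-e}v$ lies in $L$ but not in $t^{-1}L$. By \eqref{lattice}, the vector
$$
D(t^{-e}v)=t^{-1}(h-e)\,t^{-e}v
$$
lies in $L$. So $\deg h\leq1$, that is $h=\lambda t$ with $\lambda\in\bQ$. Now $S(e^{-\lambda t}v)$ is a power series killed by $t\partial_t+c\,\cup$, hence is constant. Therefore $S^{-1}\pt=e^{-\lambda t}v$. Comparing the two formulas for $B(1)$ gives $G(t)=e^{\lambda t}w(1)$.\end{proof}

\subsection{Monodromy}Put $A=\bigoplus_\lambda A_\lambda$, and let $N$ be its nilpotent part. Theorem \ref{mono} follows at once from Theorem \ref{bs} and the next proposition. Its first part is also a consequence of \cite[Theorem 1.4]{PS2}; we reprove it on the way to the second.

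\begin{prop}\label{compare}\begin{enumerate}
\item If $\nu^k=0$, then $N^k=0$.
\item If $\nu^n\neq0$, then the image of $N^n$ is contained in a line on which $A$ acts by an integer.
\end{enumerate}\end{prop}

\begin{proof}Take a basis of $H\otimes\bC((t^{-1}))$ which realizes \eqref{normal}, and let $L'$ be its span over $\bC[[t^{-1}]]$. Truncating at a sufficiently high order, we get a basis of $L'$ consisting of Laurent polynomials, in which
\begin{equation}\label{trunc}
D=\partial_t+U+t^{-1}A+O(t^{-2}),\qquad U=\bigoplus_\lambda\lambda\cdot\mathrm{id}.
\end{equation}
Choose a finitely generated subring $\Gamma\subset\bC$ over which this basis, $U$, $A$ and $N$ are defined. We ask that the following be invertible in $\Gamma$: the leading coefficient of the determinant of the basis, the differences of distinct $\lambda$, and all primes which are not large. Every maximal ideal of $\Gamma$ has a finite residue field, and the intersection of these ideals is zero.

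Reduce modulo a maximal ideal, of residue characteristic $p$. The off-diagonal blocks in \eqref{trunc} can be removed order by order, using changes of basis $1+t^{-j}Y_j$ with $j\geq2$, since $[U,-]$ is invertible on them. This alters neither $L'$ nor the form of \eqref{trunc}. On the block of $\lambda$, the operator $\theta=t(D-\lambda)$ preserves $L'$ and acts on $L'/t^{-1}L'$ by $A_\lambda$. By \eqref{AS},
$$
D^p-\lambda^p=t^{-p}(\theta^p-\theta).
$$
So $D^p-\lambda^p$ is topologically nilpotent on this block. It is in fact nilpotent, because $D^p=F(c)$ is killed by a polynomial with constant coefficients. By uniqueness of the Jordan decomposition, it equals $F(\nu)$ there. The eigenvalues of $A$ are rational, so $A^p-A=-N$ modulo large $p$. We conclude that
\begin{equation}\label{residue}
t^pF(\nu)\text{ preserves }L'\text{ and acts on }L'/t^{-1}L'\text{ by }-N.
\end{equation}
If $\nu^k=0$, then $N^k$ vanishes modulo every maximal ideal of $\Gamma$. This proves (1).

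Suppose that $\nu^n\neq0$, and take $\lambda,v$ from Proposition \ref{ext}. Choose $e\in\bZ$ such that, in the basis of \eqref{trunc},
$$
t^{-e}v=v_0+t^{-1}v_1+\cdots,\qquad v_0\neq0.
$$
The equation $D(t^{-e}v)=(\lambda-et^{-1})t^{-e}v$ gives $Uv_0=\lambda v_0$ and $(A+e)v_0=(\lambda-U)v_1$. Projecting to the block of $\lambda$, we find $Av_0=-ev_0$.

Enlarge $\Gamma$ so that $v$ is defined over it and some coordinate of $v_0$ is a unit. Modulo each maximal ideal, the image of $t^{np}F(\nu^n)$ lies in the line spanned by $v$, by Proposition \ref{ext}. So the image of $N^n$ lies in the line spanned by $v_0$, by \eqref{residue}. This is expressed by the vanishing of some $2\times2$ minors, so it also holds over $\bC$.\end{proof}

\subsection{Closing remarks}\label{closing}

\begin{enumerate}
\item Theorem \ref{bs} also limits the number of long blocks: the rank of $\nu^k\star$ is at most $\sum_{j\geq2k}b_j(M)$.

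\item If the quantum product of $M$ were the cup product, we would have $\nu=c$ and $\nu^n\neq0$. So ruling out the exceptional block in general would show that every closed monotone manifold has a non-zero Gromov--Witten invariant of positive degree. We do not know how to prove this.

\item \underline{An example.} Let $M\subset\bP^{2n}$ be a smooth intersection of $n$ quadrics, $n\geq3$. Then $c$ is the hyperplane class. By the mirror theorem \cite{Giv},
$$
e^{2^nt}G(t)=\sum_{d\geq0}\frac{(2d)!^{\,n}}{d!^{\,2n+1}}\,t^d,
$$
and the section $1$ is killed by $\theta^{n+1}-4^nt(\theta+\tfrac12)^n$, where $\theta=t(D+2^n)$. The classes $1,c,\ldots,c^n$ are independent, so the minimal polynomial of $c\,\star$ is
$$
(z+2^n)^n(z+2^n-4^n).
$$
Thus $\nu^{n-1}\neq0$. At infinity, the regular part of our scalar equation has indicial polynomial $(\theta+\frac12)^n$. So $A_{-2^n}$ has a Jordan block of size $n$. Neither bound in Theorem \ref{fano} can be lowered.
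\end{enumerate}

\section{$K$-theoretic version}\label{sec4}

\subsection{$K$-theory and cohomology}Let $X$ be a smooth connected complex projective variety of dimension $n$. From now on $H=H^{ev}(X,\bQ)$ and $r=\dim H$. Let $K$ be the topological $K$-group $K^0(X)$ modulo torsion. The pairing $\chi(X,a\otimes b)$ on $K$ is unimodular. We regard $K$ as a lattice in $H$ via the Chern character. Then $\epsilon:H\to\bQ$ is the rank, and the Adams operation $\Psi^m$ acts on $H^{2j}$ by $m^j$.

Fix ample integral classes $\omega_1,\ldots,\omega_\rho$, where $\rho\geq1$, and classes $\Phi_{\rho+1},\ldots,\Phi_l\in K$, where $l\geq\rho$. Put $\omega_i=0$ for $i>\rho$. We use variables $x=(x_1,\ldots,x_l)$, and count a curve class $d$ with weight $Q^d=\prod_ix_i^{\omega_i\cdot d}$. We write $x^m$ for $(x_1^m,\ldots,x_l^m)$.

Let $\star_\tau$ be the big quantum product at $\tau\in H$, and let
$$
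S^H_\tau y=y+\sum_{d,k,a}\frac{Q^d}{k!}\Bigl\langle y,\tau,\ldots,\tau,\frac{\phi^a}{\hbar-\psi}\Bigr\rangle_{0,k+2,d}\phi_a,
$$
where $\phi_a,\phi^a$ are Poincar\'e dual bases. Expand $\star_\tau$ and $S^H_\tau$ as power series in $Q$ and in the components of $\tau$ of degree at most $2$. By the dimension axiom, each coefficient is a polynomial in $\hbar^{-1}$ and the other components of $\tau$. So we may substitute any $\tau\in H[[x]]$ with $\tau(0)\in H^{\geq4}$. The quantum differential equation then reads
\begin{equation}\label{qde}
(\hbar x_i\partial_i+\omega_i\cup)\circ S^H_\tau=S^H_\tau\circ(\hbar x_i\partial_i+v_i\star_\tau),\qquad v_i=\omega_i+x_i\partial_i\tau.
\end{equation}

The $K$-theoretic counterpart $S^K(x,q)$ is defined by
\begin{multline*}
\chi(X,a\otimes S^Kb)=\chi(X,a\otimes b)\\
+\sum_{(d,k)\neq0}Q^d\prod_{i>\rho}x_i^{k_i}\ \chi\Bigl(\overline{M}_{0,2+|k|}(X,d),\ \cO^{vir}\otimes\frac{ev_1^*a}{1-q\mathcal{L}_1}\otimes ev_2^*b\otimes ev^*\mathop{\boxtimes}_{i>\rho}\Phi_i^{\boxtimes k_i}\Bigr)^{\mathfrak{S}_k}.
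\end{multline*}
Here $k=(k_{\rho+1},\ldots,k_l)$, and $\mathcal{L}_1$ is the cotangent line at the first point. The group $\mathfrak{S}_k=\prod_i\mathfrak{S}_{k_i}$ permutes the last $|k|$ points, and the external powers carry their natural equivariant structures, as in the Adams construction of \cite{Lon}. The superscript denotes the multiplicity of the trivial representation, which is an integer.

Each coefficient of $S^K$ in $x$ is a rational function of $q$ with poles only at roots of unity \cite[Section 1]{GivX}. By the definition, its Taylor series at $q=0$ lies in $\End(K)[[q]]$. Also $S^K(0,q)=\mathrm{id}$.

\subsection{Adams operations}The pole of $S^K$ at a root of unity of order $m$ comes from stable maps with a rotational symmetry. The rotation permutes $m$ copies of the rest of the curve, and so produces $\Psi^m$. The precise statement is as follows.

\begin{fact}\label{adelic}\begin{enumerate}
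\item Expand at $q=1$, putting $q=e^{-\hbar}$. Then
$$
S^K=\Delta\,S^H_{\tau}\,R
$$
for some $\tau\in H[[x]]$ with $\tau(0)\in H^{\geq4}$ and some invertible $R\in\End(H)[[x,\hbar]]$. The operator $\Delta$ is multiplication by a class of the form $\exp\sum s_{ij}\hbar^i\ch_j(T_X)$, where $s_{ij}\in\bQ$ and the sum is over $i\geq-1$, $j\geq0$, $i+j\geq1$.
\item Expand at a primitive $m^{th}$ root of unity $\zeta$, where $m\geq2$. Then
$$
S^K(x,q)=\Delta_\zeta\circ\Psi^m\circ S^K(x^m,q^{m^2})\circ R_\zeta
$$
for some invertible $R_\zeta\in\End(H)\otimes\bC[[x,q-\zeta]]$. Here $\Psi^m$ acts on $H$ only, and $\Delta_\zeta$ is multiplication by a unit of $H\otimes\bC[[q-\zeta]]$.
\end{enumerate}\end{fact}

\begin{remark}This is the matrix form of \cite[Theorem 1]{GivX}, which extends the main theorem of \cite{GT}. We explain the translation. In the notation of \cite{GivX}, take all inputs $\mathbf{t}_1,\mathbf{t}_2,\ldots$ equal to $\sum_{i>\rho}x_i\Phi_i$, with $\Psi^mx_i=x_i^m$. Then all the $\mathbf{f}_m$ coincide, and the columns of $S^K$ are the derivatives of $\mathbf{f}_1$ along constant variations of $\mathbf{t}_1$.

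By criterion (i) there, their expansions at $q=1$ lie in a tangent space $T$ of the fake cone. They generate $T$, because $S^K(0,q)=\mathrm{id}$. By the theorem of Coates--Givental (\cite{CG}, see \cite[Section 5]{GT}), $T$ is $\Delta$ times a tangent space $S^H_\tau H[[x,\hbar]]$ of the cohomological cone. The constant term $\tau(0)$ cancels the polar term of $\log\Delta$. This is (1).

For $m\geq2$, the function $\mathbf{f}_m$ does not depend on $\mathbf{t}_1$. So we may differentiate criterion (ii), and this gives (2). The local variable used in that criterion is our $q^m$, and the Adams operation raises it to the $m^{th}$ power again.\end{remark}

Setting $x=0$ in Fact \ref{adelic}, we get
\begin{equation}\label{origin}
R|_{x=0}=(\Delta e^{\tau(0)/\hbar})^{-1},\qquad R_\zeta|_{x=0}=(\Delta_\zeta\Psi^m)^{-1}.
\end{equation}
In particular $R|_{x=0}$ is multiplication by a class of rank $1+O(\hbar)$.

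\subsection{Congruences}In this subsection and the next, $X$ is Fano and $n>0$. We take $l=\rho=1$, $\omega_1=c_1(X)$ and $x_1=t$. The symplectic and algebraic quantum products agree \cite{Sie}. So by \eqref{qde}, the even part of the series $S$ of Subsection \ref{extremal} is $S^H_0|_{\hbar=1}$, and
$$
G(t)=\sum_dG_dt^d=1+\sum_{d\geq2}\langle\psi^{d-2}\pt\rangle_{0,1,d}\,t^d,
$$
where $d$ is now the anticanonical degree. Fix a very general point $o\in X$. There are rational curves through $o$; all of them are free, and so have degree at least $2$ \cite[Chapter II]{Kol}.

The following is familiar when $d!\,G_d$ is the constant term of the $d^{th}$ power of an integral Laurent polynomial, as in \cite{Ton}.

\begin{prop}\label{gauss}The numbers $a_d=d!\,G_d$ are integers, and $a_{pd}\equiv a_d\pmod p$ for every prime $p$.\end{prop}

\begin{proof}Write $\epsilon(S^K1)=\sum_dj_d(q)t^d$. The rank is the pairing with the skyscraper sheaf at $o$, so $j_1=0$.

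First we expand at $q=1$. Give $t$ and $\hbar$ weight $1$. For $y\in H^{2j}$, the series $\epsilon(S^H_\tau y)$ is homogeneous of weight $j$ if the coordinates of $\tau$ along $H^{2i}$ are given weight $1-i$. Now substitute the series $\tau(t)$ of Fact \ref{adelic}(1). Since $\tau(0)\in H^{\geq4}$, every term of a coordinate of $\tau(t)$ has larger weight than the one just assigned, except perhaps for a term $\gamma t$ along $H^0$. By the string equation, that term contributes a factor $e^{\gamma t/\hbar}$. Using \eqref{origin} and $\epsilon(\Delta)=1+O(\hbar)$, we find for all $y\in H$ that
\begin{equation}\label{lead}
\epsilon(S^Ky)=\epsilon(y)\,e^{\gamma t/\hbar}G(t/\hbar)+(\text{terms }t^d\hbar^e\text{ with }d+e>0).
\end{equation}
Since $j_1=0$ and $G_1=0$, we have $\gamma=0$.

Next let $\zeta$ have order $m\geq2$, and put $q=\zeta e^{-\hbar}$, so that $q^{m^2}=e^{-m^2\hbar}$. We have $\epsilon\Psi^m=\epsilon$. Hence Fact \ref{adelic}(2), \eqref{origin} and \eqref{lead} give
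$$
\sum_dj_d(q)t^d=G\Bigl(\frac{t^m}{m^2\hbar}\Bigr)+(\text{terms }t^d\hbar^e\text{ with }d/m+e>0).
$$
By \eqref{lead} this holds for $m=1$ too. So the pole of $j_d$ at $\zeta$ has order at most $\lfloor d/m\rfloor$. Therefore
$$
a_d(q)=(1-q)(1-q^2)\cdots(1-q^d)\,j_d(q)
$$
has no poles in $\bC$. Its Taylor coefficients are integers, so $a_d(q)\in\bZ[q]$.

Since $\prod_{i=1}^{m-1}(1-\zeta^i)=m$, the leading term of $\prod_{i=1}^{md}(1-q^i)$ at $\zeta$ is $d!\,(m^2\hbar)^d$. It follows that $a_{md}(\zeta)=a_d$. The case $m=1$ says that $a_d=a_d(1)$ is an integer. The case $m=p$ says that the integer $a_{pd}-a_d=a_{pd}(1)-a_{pd}(\zeta)$ is divisible by $1-\zeta$, hence by $p$.\end{proof}

\subsection{Proof of Theorem \ref{fano}}Suppose that $\nu^n\neq0$. By Proposition \ref{ext}, we have $G(t)=e^{\lambda t}\sum_jP_jt^j$, where the sum is finite, $\lambda$ and the $P_j$ are rational, and $P_0=1$. Thus
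$$
a_d=\sum_{j\leq d}P_j\,d(d-1)\cdots(d-j+1)\,\lambda^{d-j}.
$$
For fixed $d\geq1$ and all large $p$, this and Proposition \ref{gauss} give $a_d\equiv a_{pd}\equiv\lambda^{pd}\equiv\lambda^d$ modulo $p$. So $a_d=\lambda^d$ for all $d\geq1$. As $a_1=0$, we get $G=1$.

The usual argument with minimal rational curves shows that this is impossible. Let $d$ be the least degree of a rational curve through $o$. Let $Y$ be the space of one-pointed genus zero stable maps of degree $d$ which send the marked point to $o$. By minimality, each of them has irreducible domain and is birational onto its image; it is also free. So $Y$ is non-empty, smooth and projective of dimension $d-2$, and $G_d=\int_Y\psi^{d-2}$.

By Kebekus \cite[Theorems 3.3, 3.4]{Keb}, these maps are immersions at the marked point, and the tangent direction defines a finite morphism from $Y$ to the projective space of lines in $T_oX$. The cotangent line at the marked point is the pullback of $\cO(1)$. So $\psi$ is ample on $Y$, and $G_d>0$.

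Hence $\nu^n=0$, and $N^n=0$ by Proposition \ref{compare}(1).\qed

\subsection{Difference operators}Now let $X$ be arbitrary again. We take the $\omega_i$, $i\leq\rho$, to be a basis of $NS(X)\otimes\bQ$, and the $\Phi_i$ to be a basis of $K$. Let $T_i$ be the substitution $x_i\mapsto qx_i$. Define commuting operators
$$
\cA_i=(S^K)^{-1}\circ e^{-\omega_i}T_i\circ S^K=E_i(x,q)\,T_i.
$$
For Novikov variables these are the operators of \cite{GT}, \cite{IMT}; we use them in the bulk variables as well. Part (3) of the next proposition replaces Fact \ref{steenrod}(3). For quasimaps, results of this kind are due to Koroteev--Smirnov \cite{KS} and Bai--Lee \cite{BL}.

\begin{prop}\label{diff}\begin{enumerate}
\item $E_i\in\End(K)[q][[x]]$.
\item $E_i(x,1)=R_0^{-1}\exp(-v_i\star_\tau)R_0$, where $R_0=R|_{\hbar=0}$.
\item At a primitive $m^{th}$ root of unity $q=\zeta$, where $m\geq2$, we have $\cA_i^m=R_\zeta^{-1}E_i(x^m,1)R_\zeta$.
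\end{enumerate}\end{prop}

\begin{proof}Put $\nabla_i=\hbar x_i\partial_i+v_i\star_\tau$. This operator is topologically nilpotent on $H[[x,\hbar]]$, because $v_i(0)=\omega_i$ is nilpotent. For $\alpha\in\bQ$, we exponentiate \eqref{qde} and use Fact \ref{adelic}(1) to get
\begin{equation}\label{frac}
(S^K)^{-1}\circ e^{-\alpha\omega_i}e^{-\alpha\hbar x_i\partial_i}\circ S^K=R^{-1}\exp(-\alpha\nabla_i)R.
\end{equation}
The right hand side preserves $H[[x,\hbar]]$. Taking $\alpha=1$, we see that $E_i$ is regular at $q=1$, and we obtain (2).

Near $\zeta$, put $q=\zeta e^{-\hbar}$ and $\widetilde S=S^K(x^m,q^{m^2})$. By Fact \ref{adelic}(2),
$$
\cA_i=R_\zeta^{-1}\circ\bigl(\widetilde S^{-1}\circ e^{-\omega_i/m}T_i\circ\widetilde S\bigr)\circ R_\zeta.
$$
The substitution $T_i$ multiplies $x_i^m$ by $e^{-m\hbar}$. So the matrix of the operator in parentheses is obtained from that of \eqref{frac}, for $\alpha=1/m$, by substituting $(x^m,m^2\hbar)$ for $(x,\hbar)$. Thus $E_i$ is regular at $\zeta$. The $m^{th}$ power of the operator in parentheses is $E_i(x^m,q^{m^2})T_i^m$. Since $T_i^m$ is the identity at $q=\zeta$, this gives (3).

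We have shown that the coefficients of $E_i$ are rational functions of $q$ without poles in $\bC$. Their Taylor series at $0$ are integral, because $e^{-\omega_i}$ is the class of a line bundle. This proves (1).\end{proof}

\subsection{Proof of Theorem \ref{big}}We proceed in four steps.

\medskip\noindent\underline{Reduction to an integral statement.} The nilradical of a finite-dimensional algebra in characteristic zero commutes with field extension. So we may use any field containing the ring generated by the structure constants.

Modulo Novikov variables and terms quadratic in $x$, we have $S^K=1+\sum_{i>\rho}x_i\Phi_i/(1-q)$ and $S^H_\tau=e^{\tau/\hbar}$. Comparing polar parts in Fact \ref{adelic}(1), we find $\partial_i\tau(0)=\Phi_i$ for $i>\rho$. So the substitution $\tau=\tau(x)$ is a translation in the variables of degree at least $4$, which enter polynomially, followed by a formal change of coordinates. It is therefore injective on the ring generated by the structure constants. It is enough to treat the algebra
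$$
QH=\bigl(H\otimes\Frac\bQ[[x]],\ \star_{\tau(x)}\bigr).
$$

Let $\cB\subset\End(K)[[x]]$ be the $\bZ[[x]]$-algebra generated by the $E_i(x,1)$. For $i>\rho$, the element $(1-\exp(-v_i))/x_i$ of $QH$ is congruent to $\Phi_i$ modulo $(x)$, so these elements form a basis. By Proposition \ref{diff}(2), $QH$ is thus obtained from $\cB\otimes\Frac\bZ[[x]]$ by a field extension. By polarization, it suffices to show that $\beta^{n+1}=0$ for each nilpotent $\beta\in\cB$. Fix such a $\beta$, and write it as $f(x,E_1(x,1),\ldots,E_l(x,1))$ with $f\in\bZ[[x]][y_1,\ldots,y_l]$.

\medskip\noindent\underline{A central element.} Let $p>r$ be an odd prime, let $\zeta$ be a primitive $p^{th}$ root of unity, and put $\pi=1-\zeta$. Then $\pi^{p-1}$ is $p$ times a unit. Let $\mathfrak{o}=\bZ_p[\zeta,\varpi]$, where $\varpi^p=\pi$. Let $\cO$ be the localization of $\mathfrak{o}[[x]]$ at the prime ideal $(\varpi)$; it is a discrete valuation ring.

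Set $q=\zeta$. Let $\bT$ be the skew polynomial ring over $\cO$ in commuting variables $y_i$ with $y_ig=T_i(g)y_i$. It acts on $L_0=K\otimes\cO$, with $y_i$ acting by $\cA_i$. We regard $f$ as an element of $\bT$ by writing the $y_i$ on the right. The element
$$
Z=f(x^p,y^p)
$$
is central. The assignment $f\mapsto Z$ is the central map of \cite[Section 4]{Lon} in the case of a torus. By Proposition \ref{diff}(3),
\begin{equation}\label{Z}
Z\text{ acts on }L_0\text{ by }R_\zeta^{-1}\beta(x^p)R_\zeta.
\end{equation}
In particular it acts nilpotently.

We claim that $f^p\equiv Z$ modulo $p\bT$. We may compute in the subring generated by $\mathfrak{o}[[x]]$ and the $y_i$. It is commutative modulo $\pi$, so an iterated commutator of $p$ elements is divisible by $\pi^{p-1}$, hence by $p$. By Jacobson's formula, the $p^{th}$-power map is then additive modulo $p$. By $x$-adic continuity we are reduced to a monomial $ax^iy^j$ with $a\in\bZ$. Its $p^{th}$ power is $a^px^{pi}y^{pj}$, since $p$ is odd. This proves the claim.

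\medskip\noindent\underline{Divisibility.} Put $\theta=\varpi^{1-p}f$ and $z=\pi^{1-p}Z$. Then $[\theta,\bT]\subset\varpi\bT$, so the groups $L_j=\sum_{i\leq j}\theta^iL_0$ are $\bT$-modules. By the claim, $\theta^p-z\in\bT$. Therefore
$$
L'=\bigcup_jL_j=\sum_{k\geq0}z^kL_{p-1},
$$
and this is a lattice because $z$ acts nilpotently. As $\theta$ commutes with $\varpi$, Lemma \ref{sat} gives $L'=L_{r-1}\subset\pi^{1-r}L_0$. Hence
\begin{equation}\label{div}
Z^{n+1}L_0\subset\pi^{(n+1)(p-1)+1-r}L_0\subset p^n\pi L_0.
\end{equation}

\medskip\noindent\underline{The leading term.} Suppose that $\beta^{n+1}\neq0$. By Proposition \ref{diff}(2), it is the conjugate by $R_0$ of quantum multiplication by an element of $H[[x]]$. At $x=0$ the quantum product is the cup product, and $R_0$ is a multiplication operator. So if $x^i$ is a monomial of least total degree occurring in $\beta^{n+1}$, its coefficient is multiplication by a non-zero class $b$. This class lies in $K$ and does not depend on $p$.

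By \eqref{Z} and \eqref{origin}, the coefficient of $x^{pi}$ in $Z^{n+1}$ is multiplication by $\Psi^p(b)$. By \eqref{div}, the coordinates of $\Psi^p(b)\in K$ are integers divisible by $p^n\pi$, hence by $p^{n+1}$. For all but finitely many $p$, the lattice $K\otimes\bZ_{(p)}$ is the direct sum of its intersections with the $H^{2j}$, on which $\Psi^p$ acts by $p^j$ with $j\leq n$. So $b$ is divisible by all but finitely many primes. This contradicts $b\neq0$.\qed

\end{document}
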